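# Active-Learning a Convex Body in Any Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subseteq\mathbb R^d$ be a set of $n$ points, and let $C$ be a convex body that is accessible only through a separation oracle. We want to label each point of $P$ as inside or outside $C$ with few queries. The natural benchmark is the *separation price* $k$, the size of the smallest certificate for the labeling. Har-Peled, Jones and Rahul showed that $O(k\log^2 n)$ queries suffice in the plane, and left higher dimensions open.

We show that in every fixed dimension the correct exponent of $k$ is $\lfloor d/2\rfloor$. A deterministic algorithm uses $O(k^{\lfloor d/2\rfloor}\log^{O(1)}k\cdot\log n)$ queries, for arbitrary real input. For $d\ge4$, every algorithm, even a randomized one, needs $\Omega(k^{\lfloor d/2\rfloor})$ queries in the worst case. Thus instance optimality up to polylogarithmic factors is possible exactly when $d\le3$. The upper bound rests on a new theorem about incidences between points and simplices.

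## 1. Introduction

### 1.1. Background

**Active learning.** A learner with membership queries [Ang88] chooses which examples to have labeled, and pays for each label. When the concept is convex, a few answers can settle many other points. The convex hull of positive examples is positive, and a separating hyperplane disposes of a whole halfspace.

**Instance sensitivity.** Convex sets have unbounded VC-dimension, and for points in convex position there may be nothing better than querying every point. The meaningful question is how the cost of *finding* the labels compares with the cost of *certifying* them.

### 1.2. Problem and motivation

**The problem.** The input is a set $P\subseteq\mathbb R^d$ of $n$ points and an oracle for a convex body $C$. Given any $q\in\mathbb R^d$, the oracle either confirms that $q\in C$, or returns a closed halfspace that contains $q$ and is disjoint from $C$. An algorithm must output $P\cap C$, whichever valid halfspaces are returned.

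**The separation price.** Following [HJR21], an *inner fence* is a polytope inside $C$ that contains $P\cap C$. An *outer fence* is a polytope that contains $C$ and avoids $P\setminus C$. The *separation price* is the minimum number of vertices of an inner fence plus the minimum number of facets of an outer fence. On an instance of price $k$, every algorithm needs $\Omega(k)$ queries.

**What changes in higher dimensions.** For $d\ge4$, a fence with $k$ vertices can have $k^{\lfloor d/2\rfloor}$ faces. The algorithm may be unable to locate the vertices, and then it has to pay for the faces. The harder task is to show that it never pays much more. Generic tools, such as cuttings or the halving algorithm, lose further polynomial factors.

### 1.3. Previous work

**Low dimensions.** Har-Peled, Jones and Rahul [HJR21] introduced the problem and gave an algorithm with $O(k\log^2n)$ queries in the plane. For $d\le3$, they also bounded the cost of a greedy algorithm in terms of the largest subset of $P$ in convex position. They observed that the inference dimension of Kane et al. [KLMZ17] gives a bound of the same kind. Such bounds are trivial for points in convex position, however small the price is. They asked for a near instance-optimal algorithm in three dimensions, and for any result beyond three dimensions.

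**Other query models.** Halfspaces can be learned with nearly optimally many queries without any margin assumption [HKLM20]. Exact learning of classes with separated convex hulls has been studied under a margin assumption [BCL+22]. We assume nothing about margin, spread or bit length.

**Borrowed ideas.** Section 2 extends the greedy algorithm of [HJR21], and its analysis, to all dimensions. The reweighting scheme in Section 4 follows [Cla93, BG95, AAA+09], and rounding a fence by linear programming duality goes back to [MS95, Cla93]. Section 3 uses Macbeath regions [Mac52, AFM17], maximum-volume bases [AK08], consistent sampling [Bro97] and region growing [LR99]. Corollary 3.2 is a form of the range-tree argument for incidences with boxes [CH23]. The lower bound uses the Cayley embedding of a Minkowski sum with many vertices [FW07].

### 1.4. Our results

Write $D=\lfloor d/2\rfloor$, and let $k$ be the separation price.

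**(A)** For every fixed $d\ge2$, a deterministic algorithm classifies $P$ with $O(k^D\log^{O(1)}k\cdot\log n)$ queries, without knowing $k$. See Theorem 4.6.

**(B)** For $d\ge4$, every randomized algorithm needs $\Omega(k^D)$ queries on some instance of price $O(k)$. On these instances, $O(k)$ well-chosen queries would certify all the labels. See Theorem 4.1.

**(C)** The cost of the inside points is near-linear in the number of simplices in $C$ needed to cover them, in every dimension. See Lemma 4.5.

**(D)** The main tool is an incidence theorem. Suppose that many simplices each contain polylogarithmically many points of a common set. Then a single polytope of constant complexity, inside the convex hull of the simplices, captures many points from each of many simplices. The number of these simplices is, up to polylogarithmic factors, the ratio of simplices to points. See Theorem 3.8.

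We count only queries, and make no claim about running time. The dimension is a constant, and hidden constants depend on it.

## 2. The greedy algorithm in any dimension

### 2.1. Preliminaries

Simplices and polytopes may be lower-dimensional. Let $B$ be the convex hull of the queried points that were found to be in $C$. A point is *classified* once it lies in $B$ or in a returned halfspace. We use the following known facts.

- **(F1)** A polytope with $k$ vertices in $\mathbb R^d$ is a union of $O(k^D)$ simplices. This is the Upper Bound Theorem [McM70], applied to a pulling triangulation of the boundary.
- **(F2)** For any set of $h\ge d+1$ points, some point of $\mathbb R^d$ lies in the convex hulls of $\Omega(h^{d+1})$ of its $(d+1)$-subsets [Bár82], [Mat02, Theorem 9.1.1].
- **(F3)** A set of $n$ points has $O(n^D)$ subsets of size $d$ that can be cut off by a halfspace [CS89].
- **(F4)** A range space of VC-dimension $v$ has a $\frac12$-net of size $O(v)$ [HW87, BEHW89]. Convex hulls of $q$ points, and unions of $q$ halfspaces, have VC-dimension $O(q\log q)$ [Kup20, BEHW89].

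Also, intersections of $O(1)$ halfspaces cut out only $N^{O(1)}$ subsets of an $N$-point set.

### 2.2. The algorithm

Suppose that $u$ points are unclassified, and let $\varepsilon\in(0,1/2]$. If $\varepsilon u$ is below a suitable constant, query all of them. Otherwise, let $T$ be a largest set of unclassified points whose convex hull is disjoint from $B$, and put $h=|T|$. If $h<\varepsilon u$, stop. If not, query the point $q$ that (F2) provides for $T$, and repeat.

### 2.3. Analysis

**Lemma 2.1.** *The greedy algorithm makes $O(\varepsilon^{-D})$ queries. Afterwards, every halfspace disjoint from $C$ contains fewer than $\varepsilon u$ unclassified points.*

*Proof.* The second claim is the stopping condition. Note that $h$ never increases.

If $q\notin C$, the returned halfspace contains a point from each of the $\Omega(h^{d+1})$ subsets given by (F2). So it classifies $\Omega(h)$ points. In particular, only $O(\log(1/\varepsilon))$ queries are made while $B$ is empty.

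Now assume $B\neq\emptyset$. Call a $d$-subset of unclassified points *free* if its convex hull is disjoint from $B$. All $d$-subsets of $T$ are free. Consider a $(d+1)$-subset of $T$ whose hull contains $q$. If $q\notin C$, one of its points gets classified. If $q\in C$, a segment from $q$ to a point of $B$ meets the hull of $d$ of its points. Either way, one of its $d$-subsets stops being free. A $d$-subset lies in at most $h$ such subsets, so the query destroys $\Omega(h^d)$ free subsets.

Every free subset lies in a halfspace with at most $h$ unclassified points. Sample the unclassified points with probability $1/h$. A free subset becomes exactly the part of the sample in its halfspace with probability at least $h^{-d}/4$. By (F3), there are $O((u/h)^Dh^d)$ free subsets. Hence $h$ halves within $O((u/h)^D)$ queries. Summing over the halvings gives $O(\varepsilon^{-D})$. ∎

## 3. Points shared by many simplices

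This section is purely geometric. Suppose that the points in a simplex all have the same barycentric coordinates up to constant factors. Then they lie in a few Macbeath regions, and these regions can serve many simplices at once. For real inputs, however, the coordinates may range over arbitrarily many scales. We therefore group the vertices into *blocks* with comparable coefficients, and eliminate the blocks one at a time.

### 3.1. Useful operations

Fix a sufficiently large number $N$, and put $L=\log_2N$. A *system* consists of a set $X$ of *points* and a multiset $Y$ of *lists*, with $|X|,|Y|\le N$. Each list is a sequence of $t$ distinct points of $X$. An *incidence* is a pair $(\sigma,p)$ with $p$ on the list $\sigma$.

A *thinning* discards lists, shortens the remaining ones to a common length $t'$, and discards the unused points, so that
$$t'\ge \frac{t^{\Omega(1)}}{L^{O(1)}}\qquad\text{and}\qquad \frac{|Y'|}{|X'|}\ge\frac{|Y|}{|X|\,L^{O(1)}}.$$
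A constant number of thinnings is again a thinning. We assume that $t$ exceeds a sufficiently large power of $L$, so lists never run out. Keeping a constant fraction of the lists is a thinning. So is applying the pigeonhole principle, with $L^{O(1)}$ classes, inside each list.

**Lemma 3.1 (common witness).** *Let $|Z|\le N$. Suppose we are given vectors $a(p,z)\in\mathbb R^r$ for $p\in X$ and $z\in Z$, and a linear functional $\ell_{\sigma,p}$ for each incidence. Define the score $\mathrm{sc}_\sigma(p,z)=|\ell_{\sigma,p}(a(p,z))|$. Assume that, for some $K\ge1$,*

1. *$\mathrm{sc}_\sigma(p,z)\le K\,\mathrm{sc}_\sigma(p',z)$ whenever $p$ precedes $p'$ in $\sigma$, and*
2. *at the first point of each list, some $z$ has score at least $1$.*

*Then, after a thinning, a single $z\in Z$ has score at least $(rK^2)^{-(L+1)}$ at every incidence.*

*Proof.* Put $\gamma=1/(rK^2)$ and $J=\lceil L\rceil$. In a list $\sigma$, choose evenly spaced points $q_0,\dots,q_J$, starting with the first point. The sets $Z_j=\{z:\mathrm{sc}_\sigma(q_j,z)\ge\gamma^j\}$ are nonempty and increasing. So $|Z_{j+1}|\le2|Z_j|$ for some $j<J$. Keep only the part of $\sigma$ from $q_j$ to $q_{j+1}$.

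For $h=0,\dots,J+3$, let $Z^h$ be a random subset of $Z$ with sampling rate $2^{-h}$. These samples are shared by all lists. For the list $\sigma$, take the $h$ with $4|Z_j|\le2^h<8|Z_j|$. With probability at least $1/16$, the set $Z^h\cap Z_{j+1}$ consists of a single element $z_\sigma$, which lies in $Z_j$. Fix the samples so that this happens for $1/16$ of the lists, and keep these lists.

For each point $p$ and each $h$, consider the vectors $a(p,z)$ with $z\in Z^h$. Choose among them a basis of their span of maximum volume. By Cramer's rule, each of the vectors is a combination of this basis with coefficients in $[-1,1]$. Call the corresponding elements of $Z$ the *labels* of $p$. A point has $O(L)$ labels.

Let $p$ be a retained point of $\sigma$. Then $\mathrm{sc}_\sigma(p,z_\sigma)\ge\gamma^j/K$. So some label $z'\in Z^h$ of $p$ has $\mathrm{sc}_\sigma(p,z')\ge\gamma^j/(rK)$. This implies $z'\in Z_{j+1}$, and therefore $z'=z_\sigma$. Thus $z_\sigma$ is a label of every retained point of $\sigma$.

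Let $X_z$ be the set of points with label $z$, and let $Y_z$ consist of the lists with $z_\sigma=z$. We have $\sum_z|X_z|=O(L|X|)$ and $\sum_z|Y_z|\ge|Y|/16$. So some pair $(X_z,Y_z)$ is the required thinning. ∎

**Corollary 3.2 (threshold).** *Let $\varphi:X\to\mathbb R$ and $\psi:Y\to\mathbb R$ satisfy $\psi(\sigma)\le\varphi(p)$ at every incidence. After a thinning, there is a number $\tau$ with $\psi(\sigma)\le\tau\le\varphi(p)$ at every incidence.*

*Proof.* Temporarily sort each list by $\varphi$. Apply Lemma 3.1 with $Z=\varphi(X)$ and $r=K=1$. Let $a(p,z)$ be $e^z$ if $z\le\varphi(p)$, and $0$ otherwise. Let $\ell_{\sigma,p}$ be multiplication by $e^{-\psi(\sigma)}$. ∎

**Lemma 3.3 (sandwich).** *For each point $p$, let $R(p)\subseteq\mathbb R^r$ be a closed convex set containing $0$. Assume that $R(p)\subseteq(1+O(1/L))R(p')$ whenever $p$ precedes $p'$ in a list. For each list $\sigma$, let $A(\sigma)$ be a bounded set contained in $R(p)$ for all $p\in\sigma$.*

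*After a thinning, there are vectors $e_1,\dots,e_r$ that lie in every $R(p)$, such that every vector of every $A(\sigma)$ is a linear combination of them with coefficients $O(1)$ in absolute value. The same holds if the sets are nested in the reverse order.*

*Proof.* After intersecting with a large ball around $0$, we may assume that the sets $R(p)$ are compact. Suppose $e_1,\dots,e_i$ have been chosen, and let $\delta_i(x)$ be the distance from $x$ to their span. Corollary 3.2 gives a number $\tau_i$ with
$$\sup_{A(\sigma)}\delta_i\le\tau_i\le\max_{R(p)}\delta_i.$$
If $\tau_i=0$, set the remaining vectors to zero.

Otherwise, replace each $R(p)$ by $R(p)\cap\{\delta_i\le\tau_i\}$. The hypotheses still hold, and $R(p)$ contains a vector $z_p$ with $\delta_i(z_p)=\tau_i$. Apply Lemma 3.1 to these vectors, with the scalar score $\max\{\lambda\in[0,1]:\lambda z\in R(p)\}$ and $K=1+O(1/L)$. The common witness has score $\Omega(1)$. Scaling it down gives a vector $e_{i+1}$ in every $R(p)$, with $\delta_i(e_{i+1})=\Omega(\tau_i)$ and $\delta_j(e_{i+1})\le\tau_j$ for all $j\le i$.

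Every $x\in A(\sigma)$ satisfies $\delta_j(x)\le\tau_j$ for all $j$. So back substitution, starting from the last vector, gives bounded coefficients. For the reverse order, reverse the lists. ∎

### 3.2. Cones and blocks

Let $\Gamma\subseteq\mathbb R^r$ be a pointed polyhedral cone, and let $\Gamma^*$ be the set of linear functionals that are nonnegative on it. Write $x\preceq y$ if $y-x\in\Gamma$, or equivalently if $f(x)\le f(y)$ for all $f\in\Gamma^*$. Write $x\approx y$ if $x\preceq Ky$ and $y\preceq Kx$ for a constant $K$. For $x\in\Gamma$, define
$$M(x)=\{y:-x\preceq y\preceq x\},\qquad \|y\|_x=\inf\{\lambda>0:y\in\lambda M(x)\}\in[0,\infty].$$
The set $x+M(x)\subseteq\Gamma$ is the Macbeath region of $x$. The set $M(x)$ is monotone in $x$, and $M(x)+M(x')\subseteq M(x+x')$.

**Definition 3.4.** A system *has $b$ blocks in $\Gamma$* if each point $p$ carries a vector, also written $p$, each list carries nonzero vectors $c_1,\dots,c_b\in\Gamma$, and at each incidence
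$$p=y_1+\dots+y_b,\qquad y_j\approx\mu_jc_j,\qquad\mu_j>0.$$
The vectors $y_j$ and the scalars $\mu_j$ depend on the incidence. We write $y_j(p)$ and $\mu_j(p)$ when the list is clear. Put $M_\sigma(p)=\sum_jM(y_j)$. The blocks are *ordered* if every ratio $\mu_{j+1}/\mu_j$ grows by a factor of at least $N$ from each point of a list to the next.

We prove the following statement by induction on $b$.

> $\mathrm{Cov}(b)$: For every system with $b$ blocks, in any dimension $r$, after a thinning there are a cone $S\subseteq\Gamma$ with $O(1)$ generators and a number $\theta=\Omega(1)$, such that $p+\theta M_\sigma(p)\subseteq S$ at every incidence.

Constants may depend on $r$, on $b$, and on the constant in $\approx$. The number $N$ is large compared with all of them.

Suppose we regroup a system into $b-1$ blocks, so that the old $M_\sigma(p)$ lies in a constant multiple of the new one. Then $\mathrm{Cov}(b-1)$ gives the conclusion. All our regroupings have this property. Below, $\bar p$ denotes the middle point of the current list.

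**Lemma 3.5 (rebasing).** *Suppose blocks $j,\dots,b$ are ordered. Put $u=\sum_{i\ge j}y_i(\bar p)$. For $p$ after $\bar p$, put $\alpha=\mu_j(p)/\mu_j(\bar p)$. Then $y_j+\dots+y_b=y_j'+\dots+y_b'$, where $y_j'\approx\alpha u$, and $y_i/2\preceq y'_i\preceq y_i$ for $i>j$. Moreover, $y_j'+x\approx\alpha u$ for any vector $x$ with $\|x\|_{\alpha u}=o(1)$.*

*Proof.* For $i>j$ we have $\alpha y_i(\bar p)\preceq O(1/N)\,y_i$. Move $\alpha y_i(\bar p)$ from block $i$ to block $j$. Since $y_j\approx\alpha y_j(\bar p)$, the claims follow. ∎

### 3.3. Removing a block

The first block will be replaced by a fixed vector plus an error from a fixed polytope. The next lemma handles this error.

**Lemma 3.6.** *Let $b\ge1$, and assume $\mathrm{Cov}(b-1)$ if $b\ge2$. Let $\Lambda=-\Lambda\subseteq\mathbb R^r$ be a polytope with $O(1)$ vertices. Suppose that at every incidence*
$$p=\nu+w,\qquad \nu\in\Lambda,\qquad w=y_2+\dots+y_b,$$
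*where $y_2,\dots,y_b$ are blocks in $\Gamma$ that are ordered together with $\mu_1=1$. Put $M^+=\sum_{j\ge2}M(y_j)$ and $K_r=4\cdot3^r-2$.*

*After a thinning, there are a cone $S\subseteq\Gamma$ with $O(1)$ generators and $\theta=\Omega(1)$, such that $p+\theta M^+\subseteq S+K_r\Lambda$ at every incidence.*

*Proof.* We use induction on $r$. If $b=1$, which is forced when $r=0$, take $S=\{0\}$. So let $b\geq 2$. If $p$ precedes $p'$, then $y_j(p)\preceq O(1/N)\,y_j(p')$ for all $j\ge2$. In each case below, we keep only the lists to which the case applies.

*Case 1: $\Lambda\subseteq M(w(\bar p))$ for at least half of the lists.* Apply Lemma 3.5 with $j=2$. Here $\alpha\ge N$, so $\nu$ can be added to block $2$. This leaves $b-1$ blocks, and $\mathrm{Cov}(b-1)$ applies.

Otherwise, we may assume that each list has a functional $g_\sigma\in\Gamma^*$ with $\max_\Lambda g_\sigma=1>g_\sigma(w(\bar p))$. Keep the points before $\bar p$, and define
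$$R(p)=\{f\in\Gamma^*:\ |f|\le1\text{ on }\Lambda,\ f(p)\le2\}.$$
If $p$ precedes $p'$ and $f\in R(p')$, then $f(w(p'))\le3$. So $f(w(p))=O(1/N)$, and $f\in R(p)$. Thus these sets are nested in the reverse order. Also, $g_\sigma\in R(p)$ at every incidence.

Apply Lemma 3.3 with $A(\sigma)=\{g_\sigma\}$. One of the resulting functionals has maximum $\Omega(1)$ on $\Lambda$. Rescale it, and drop the last point of each list. We obtain a fixed $g\in\Gamma^*$ and a fixed $e\in\Lambda$ with
$$g(e)=\max_\Lambda g=1,\qquad g(w)=O(1/N)\ \text{ at every incidence}.$$
From now on, $\bar p$ refers to the shortened lists.

*Case 2: at least half of the lists have an index $j\geq 2$ with $f(c_j)\le\sqrt N\,g(c_j)$ for all $f\in R(\bar p)$.* Let $\widehat\Gamma\subseteq\mathbb R^{r+1}$ be the pointed cone generated by $\Gamma\times\{0\}$ and $2\Lambda\times\{1\}$. In it,
$$(p,1)=(\nu,1)+\sum_{i\ge2}(y_i,0)$$
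has $b$ ordered blocks, since $(\nu,1)\approx(0,1)$.

A functional $(f,\beta)\in\widehat\Gamma^*$ satisfies $f\in\Gamma^*$ and $\beta\ge2\max_\Lambda|f|$. If its value at $(\bar p,1)$ is at most $1$, then $f\in R(\bar p)$, and so
$$f(y_j)\le O(\sqrt N)\,g(y_j)=O(N^{-1/2}).$$
Hence $(y_j,0)\preceq O(N^{-1/2})\,(\bar p,1)$ in $\widehat\Gamma$. Apply Lemma 3.5 starting from the first block, so that $\alpha=1$ and $u=(\bar p,1)$. Add block $j$ to the first block, and apply $\mathrm{Cov}(b-1)$.

Each generator of the resulting cone has the form $(z+2\lambda x,\lambda)$, with $z\in\Gamma$, $x\in\Lambda$ and $\lambda\ge0$. Let $S$ be generated by these vectors $z$. Then $p+\theta M^+\subseteq S+2\Lambda$.

*Case 3: otherwise.* We may assume that each list has functionals $f_2,\dots,f_b\in R(\bar p)$ with $f_j(c_j)>\sqrt N\,g(c_j)$. Keep the points before $\bar p$. Apply Lemma 3.3 with $A(\sigma)=\{f_2,\dots,f_b\}$, and let $\eta_0$ be the sum of the resulting functionals. They are all nonnegative on $\Gamma$, so $f_j\le O(1)\,\eta_0$ on $\Gamma$. Therefore
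$$\eta_0(c_j)>0,\qquad \eta_0(c_j)\ge\Omega(\sqrt N)\,g(c_j),\qquad |\eta_0|\le r\text{ on }\Lambda,\qquad\eta_0(w)\le3r.$$
Define
$$\eta=N^{-1/4}\bigl(\eta_0-\eta_0(e)\,g\bigr),\qquad\Gamma_0=\{x\in\Gamma:g(x)\le\eta(x)\}.$$
Then $\eta(e)=0$, and $|\eta|\le1$ on $\Lambda$. Also $\eta(x)\le1$ whenever $0\preceq x\preceq2w$.

Every vector $x\approx\mu c_j$, with $\mu>0$, lies in $\Gamma_0$ and has $\eta(x)>0$. In particular, the relations $y_j\approx\mu_jc_j$ hold in $\Gamma_0$, with the constant doubled. For $y\in M(y_j)$, we have $2y_j\pm y\approx y_j$. So $M(y_j)$ lies in twice the corresponding set for $\Gamma_0$.

Let $\pi$ be the quotient map by the line $\mathbb Re$. If $x,x'\in\Gamma_0$ and $x+x'=se$, then
$$0\le s=g(x+x')\le\eta(x+x')=0,$$
so $x=x'=0$. Thus $\pi(\Gamma_0)$ is pointed, and $\pi(c_j)\ne0$. Apply the induction hypothesis to the projected system, with the cone $\pi(\Gamma_0)$ and the polytope $\pi(\Lambda)$. We may take its $\theta$ to be at most $1$. Lift the generators of the resulting cone to $\Gamma_0$, and let $S$ be the cone they generate.

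For $y\in\frac\theta2M^+$, we can now write
$$p+y=z+x+se,\qquad z\in S,\quad x\in K_{r-1}\Lambda,\quad s\in\mathbb R.$$
Since $0\preceq w+y\preceq2w$, applying $\eta$ gives $0\le g(z)\le\eta(z)\le2+K_{r-1}$. Applying $g$ then gives $|s|\le4+2K_{r-1}$. Hence $x+se\in(3K_{r-1}+4)\Lambda=K_r\Lambda$. ∎

**Lemma 3.7.** *$\mathrm{Cov}(b)$ holds for every $b\ge1$.*

*Proof.* We use induction on $b$. Put $w=y_2+\dots+y_b$.

*Step 1: ordering the blocks.* Consider a ratio $\mu_i/\mu_j$ along a list. By the Erdős–Szekeres theorem, it is monotone on a sublist of length $\sqrt t$. Group its values into dyadic ranges. Either one range holds $t^{1/4}$ values, or $t^{1/4}$ ranges occur. So after a thinning, the ratio either stays within a factor of $2$, or changes monotonically by a factor of at least $N$ at each step.

Do this for all pairs. If half of the lists have a ratio of the first kind, add the two blocks together and use $\mathrm{Cov}(b-1)$. Otherwise, after renumbering within each list, we may assume that the blocks are ordered.

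*Step 2: a functional that sees the first block.* Suppose $y_1(\bar p)\preceq w(\bar p)$ for half of the lists, which forces $b\geq2$. Apply Lemma 3.5 with $j=2$. Then $y_1\preceq O(1/N)\,\alpha u$, so block $1$ can be added to block $2$, and $\mathrm{Cov}(b-1)$ applies.

Otherwise, we may assume that each list has $g_\sigma\in\Gamma^*$ with $g_\sigma(y_1(\bar p))>g_\sigma(w(\bar p))$. Keep the points before $\bar p$. Since the blocks are ordered,
$$g_\sigma(p)=\Theta(\mu_1)\,g_\sigma(c_1)>0,\qquad\text{and}\qquad \frac p{g_\sigma(p)}\preceq O(1)\frac{p'}{g_\sigma(p')}\ \text{ if $p$ precedes $p'$}.$$

*Step 3: a common normalization.* Apply Lemma 3.1 with $Z=X$ and $\ell_{\sigma,p}=g_\sigma/g_\sigma(p)$. Let $a(p,z)=z/\|z\|_p$, taken to be zero if the norm is infinite. The score is
$$\frac{g_\sigma(z)}{g_\sigma(p)\,\|z\|_p}\le1.$$
It equals $1$ for $z=p$, and by Step 2 it satisfies the first hypothesis with $K=O(1)$. We get a fixed $z$ whose score lies in $[N^{-O(1)},1]$ at every incidence.

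After a pigeonhole step over $O(L)$ dyadic ranges, $g_\sigma(p)\|z\|_p$ varies by at most a factor of $2$ along each list. Multiply the vector of each point $p$, and its blocks, by $\|z\|_p$. This does not affect the desired conclusion, and it makes $\mu_1$ constant along each list up to a constant factor. Dividing every $\mu_j$ by $\mu_1$ and rescaling the $c_j$, we may assume $\mu_1=1$.

*Step 4: fixing the first block.* We have $y_1\in O(1)M(c_1)$. Cover this set by $L^{O(1)}$ translates of $M(c_1)/L$, and keep the points of the list for which $y_1$ lies in the most popular translate. Now $p\preceq(1+O(1/L))\,p'$ whenever $p$ precedes $p'$.

Apply Lemma 3.3 with $R(p)=M(p)$, and with $A(\sigma)$ a small constant multiple of $M(c_1)$. Let $\Lambda=\frac1{r(K_r+2)}\sum_i[-e_i,e_i]$. At every incidence,
$$(K_r+2)\Lambda\subseteq M(p)\qquad\text{and}\qquad y_1\in M(y_1)\subseteq O(1)\Lambda.$$
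The set $O(1)\Lambda$ is covered by $O(1)$ translates of $\Lambda$. So, after a thinning, there is a fixed vector $x^*$ with $y_1\in x^*+\Lambda$ at every incidence.

Let $p_1$ be the first point of $\sigma$, and put $u_\sigma=w(p_1)$. Then
$$Q_\sigma:=x^*+u_\sigma+(K_r+1)\Lambda\ \subseteq\ p_1+M(p_1)\ \subseteq\ \Gamma.$$
Delete $p_1$ from the list. At the remaining points, $u_\sigma\in O(1/N)M^+$.

*Step 5: assembling the cone.* Apply Lemma 3.6 to the vectors $p-x^*$. We get a cone $S'\subseteq\Gamma$ with
$$p-x^*+\theta M^+\subseteq T:=S'+K_r\Lambda.$$
The polyhedron $T$ is described by $O(1)$ inequalities $f(x)\ge a_f$. For each of them, the slack $\varphi_f(p)=f(p-x^*)-a_f$ satisfies
$$\varphi_f(p)\ge\theta\max_{M^+}|f|\ge4|f(u_\sigma)|.$$
Apply Corollary 3.2 once for each inequality, and fix any remaining list $\sigma_1$. Then $|f(u_{\sigma_1})|\le\varphi_f(p)/4$ for *all* remaining points $p$. It follows that
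$$p-x^*-u_{\sigma_1}+\tfrac\theta2M^+\subseteq T.$$
Since $M(y_1)\subseteq O(1)\Lambda$, we get $p+\theta'M_\sigma(p)\subseteq S'+Q_{\sigma_1}$ for some $\theta'=\Omega(1)$. Let $S$ be generated by $S'$ and the vertices of $Q_{\sigma_1}$. ∎

**Theorem 3.8.** *For every $d$ there is a constant $a$ with the following property. Let $X\subseteq\mathbb R^d$ be a finite set, let $Y$ be a nonempty multiset of simplices, and let $s\ge1$. Suppose $|X|,|Y|\le N$, and each simplex has $t\ge(s\log N)^a$ marked points of $X$ inside it.*

*Then there is a polytope $S$ with $O(1)$ vertices, contained in the convex hull of the simplices, such that at least $|Y|/(|X|\log^aN)$ of the simplices have $s$ or more marked points in $S$.*

*Proof.* Replace each $x\in\mathbb R^d$ by $(x,1)$, and let $\Gamma$ be the cone generated by the vertices of the simplices. The marked points of each simplex form a list. After a thinning, all the points of a list lie in the relative interior of one face of its simplex, and these faces all have the same number $b$ of vertices. Barycentric coordinates give a system with $b$ blocks.

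Apply Lemma 3.7, and intersect the resulting cone with the hyperplane at height $1$. For $a$ large enough, the remaining lists have length at least $s$. Their number is at least $|Y'|/|X'|\ge|Y|/(|X|\log^aN)$. ∎

## 4. The optimal exponent in every dimension

We first give the lower bound, and then the algorithm that matches it.

### 4.1. A lower bound

The idea is to let the vertices of $C$ slide by a hidden amount, while each of many faces pivots around a fixed input point.

**Theorem 4.1.** *Let $d\ge4$ and $k\ge3$. There is a set $P\subseteq\mathbb R^d$ of $n=k^D$ points with the following property. For every randomized algorithm that is correct with probability at least $2/3$ on every instance, there are a body $C\supseteq P$ of separation price $O(k)$ and an oracle for it, on which the algorithm makes at least $n/3$ queries in expectation.*

*Proof.* First let $d=2D$. Use coordinates $(x,z,a)$, with $x\in\mathbb R^D$, $z\in\mathbb R$, and $a\in\mathbb R^D$ satisfying $\sum_ja_j=1$. Let $\tau$ range over the unit ball of the hyperplane $\{\tau\in\mathbb R^D:\sum_j\tau_j=0\}$. With $\mathbf e_j$ the standard basis vectors, let $C_\tau$ be the convex hull of the points
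$$v_{j,i}=(i\,\mathbf e_j,\ i^2+\tau_j,\ \mathbf e_j),\qquad 1\le j\le D,\quad 1\le i\le k.$$
This polytope is full-dimensional. For $I=(i_1,\dots,i_D)\in\{1,\dots,k\}^D$, put $p_I=\frac1D\sum_jv_{j,i_j}$. These $k^D$ points are distinct and do not depend on $\tau$. They form $P$. The body $C_\tau$ is its own inner fence, and a large simplex is an outer fence, so the price is $O(k)$.

The affine function
$$\phi_I=z-2\sum_ji_jx_j+\sum_j(i_j^2-\tau_j)a_j$$
takes the value $(i-i_j)^2$ at $v_{j,i}$. So it is nonnegative on $C_\tau$, and its zero set there is the face $F_I=\mathrm{conv}\{v_{1,i_1},\dots,v_{D,i_D}\}$. For odd $d$, replace $C_\tau$ by a pyramid over it with a fixed apex, and extend $\phi_I$ to be positive at the apex.

A point $(x,z,a)$ of $F_I$ equals $\sum_ja_jv_{j,i_j}$, so $z=\sum_ja_j(i_j^2+\tau_j)$. If all the $a_j$ are equal, the point is $p_I$. Otherwise, this is a nontrivial affine condition on $\tau$. Hence a fixed point other than $p_I$ lies in $F_I$ only for a null set of $\tau$.

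Fix an enumeration of the closed halfspaces with rational coefficients, and let the oracle return the first valid one. For a fixed random seed there are countably many possible transcripts, and so countably many possible queries. Choose $\tau$ uniformly at random. With probability one, no point of $F_I$ other than $p_I$ is ever queried.

Suppose the expected number of queries is less than $n/3$ for every $\tau$. Then some $p_I$ is queried with probability less than $1/3$. So, for some fixed $\tau$, the probability of querying any point of $F_I$ is less than $1/3$.

For small $\delta>0$, the convex body $C'=C_\tau\cap\{\phi_I\ge\delta\}$ excludes $p_I$. Give it an oracle that agrees with the old one except on $C_\tau\setminus C'$. The algorithm makes finitely many queries almost surely. So, for $\delta$ small enough, it queries $C_\tau\setminus C'$ with probability less than $1/3$. On $C_\tau$ it reports that $p_I$ is inside with probability at least $2/3$. On $C'$ it therefore does so with probability more than $1/3$, a contradiction. ∎

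### 4.2. Candidates and deep polytopes

**Lemma 4.2.** *There is a family $\mathcal S$ of $n^{O(1)}$ simplices, depending only on $P$, with the following property. For every simplex $\sigma$, the set $P\cap\sigma$ is covered by $O(1)$ members of $\mathcal S$ that are contained in $\sigma$.*

*Proof.* There are $n^{O(1)}$ nonempty sets of the form $T=P\cap\sigma$. For each one, fix a description of $\mathrm{conv}\,T$ by $n^{O(1)}$ linear inequalities. Whenever at most $d(2d+1)$ of these inequalities define a bounded polytope, triangulate it and add its simplices to $\mathcal S$.

A simplex $\sigma$ is an intersection of at most $2d+1$ halfspaces. By linear programming duality, each of them is implied by at most $d$ of the inequalities for $T$. Together, these inequalities define a polytope between $\mathrm{conv}\,T$ and $\sigma$. ∎

We call the members of $\mathcal S$ *candidates*. The next lemma provides a polytope for which either answer of the oracle is useful.

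**Lemma 4.3.** *Let $H$ be a set of points, and let $\mathcal T$ be a family of simplices with positive weights of total $W'$, where $|H|,|\mathcal T|\le N$. Suppose each simplex contains at least $h\ge1$ points of $H$. Then there is a polytope $S$ with $O(1)$ vertices such that*

1. *$S$ contains at least $h/\log^{O(1)}N$ points of $H$, and*
2. *every closed halfspace that meets $S$ meets simplices of total weight at least $W'h/(|H|\log^{O(1)}N)$.*

*Proof.* We may assume that $N$ is large. Let $s$ be a large constant times $\log N$. Let $t=\log^{O(1)}N$ be large enough for Theorem 3.8 with the parameters $s$ and $N^2$. If $h\le2t$, take $S$ to be a point of $H$ that lies in simplices of total weight at least $W'h/|H|$.

Otherwise, form $X$ by sampling $H$ with probability $2t/h$. Form $Y$ by drawing $\Delta|X|$ simplices independently, in proportion to their weights. The value $\Delta=\log^{O(1)}N$ is fixed below. By Chernoff's inequality, with high probability $|X|\le4t|H|/h$ and every simplex contains $t$ points of $X$. Mark $t$ such points in each simplex.

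A sum of independent indicators with mean at most $1$ reaches $s$ with probability at most $1/s!$. By a union bound over $N^{O(1)}$ sets, we may also assume the following.

- Every intersection of $O(1)$ halfspaces that contains $s$ points of $X$ contains at least $h/(2t)$ points of $H$.
- Every closed halfspace that meets $s$ members of $Y$ meets simplices of total weight at least $W'/|Y|$.

It remains to find a polytope $S$ that contains $s$ points of $X$, such that every halfspace meeting $S$ meets $s$ members of $Y$.

As long as half of $Y$ remains, apply Theorem 3.8 to the remaining members. It gives a polytope $S_i$ that *serves* at least $\Delta/\log^{O(1)}N$ members, in the sense that it contains $s$ of their marked points. By Carathéodory's theorem, $S_i$ lies in the convex hull of $O(1)$ remaining members. Call them the *support* of $S_i$, and remove them.

This produces $\Omega(|Y|)$ polytopes with disjoint supports. Some member of $Y$ is therefore served by at least $\Delta/\log^{O(1)}N$ of them. These polytopes cut out only $t^{O(1)}$ subsets of its marked points. Choose $\Delta$ so large that $2s$ of the polytopes must contain the same $s$ marked points.

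Consider the range space on these $2s$ polytopes in which each $x\in\mathbb R^d$ defines the range of polytopes that miss $x$. Its VC-dimension is $O(1)$, since $q$ polytopes of constant complexity cut space into $O(q^d)$ cells. Let $S$ be the intersection of the $O(1)$ polytopes in a $\frac12$-net.

Then $S$ contains the $s$ marked points, and every point of $S$ lies in at least $s$ of the polytopes. A halfspace containing such a point meets a member of each of their disjoint supports. ∎

### 4.3. The algorithm

We first describe a basic algorithm with integer parameters $k$ and $m$. It is designed for the following assumption.

> $(\ast)$ The set $P\setminus C$ is covered by $k$ halfspaces disjoint from $C$, and $P\cap C$ is covered by at most $m$ candidates contained in $C$.

Each candidate $\sigma$ has a weight $\omega(\sigma)$, initially $1$. Let $W$ be the total weight. A point is *light* if the candidates containing it have total weight less than $W/(4m)$, and *heavy* otherwise. Let $\lambda=\log^{O(1)}n$ be sufficiently large.

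The algorithm works in phases. A phase that starts with $u$ unclassified points first runs the greedy algorithm with $\varepsilon=1/(8k)$. Then, as long as at least $u/2$ points are unclassified, it performs one of two steps.

**A.** Suppose the set $E$ of unclassified light points has size at least $u/4$. Multiply each weight $\omega(\sigma)$ by $1+|\sigma\cap E|/|E|$. No query is made.

**B.** Otherwise, choose a polytope $S$ with $O(1)$ vertices that contains at least $u/(m\lambda)$ unclassified points, such that every closed halfspace meeting $S$ meets candidates of total weight at least $W/(m\lambda)$. Query the vertices of $S$.

- **B.I.** If they are all in $C$, the points in $S$ become classified.
- **B.II.** Otherwise, the oracle has returned a halfspace that meets $S$. Set the weight of every candidate meeting this halfspace to zero.

The choice of $S$ depends only on known data, so it costs no queries.

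### 4.4. Analysis

**Lemma 4.4.** *If $W>0$, the polytope required in step B exists.*

*Proof.* Let $H$ be the set of unclassified heavy points. Then $|H|\ge u/4$, and
$$\sum_\sigma\omega(\sigma)\,|\sigma\cap H|\ge\frac{|H|\,W}{4m}.$$
Group the candidates of positive weight by the dyadic range of $|\sigma\cap H|$. Some group, with $h\le|\sigma\cap H|<2h$ and total weight $W'$, satisfies $W'h=\Omega\bigl(|H|W/(m\log n)\bigr)$. Since $W'\le W$, we also have $h=\Omega(u/(m\log n))$. Apply Lemma 4.3 to this group. ∎

**Lemma 4.5.** *Under $(\ast)$, the basic algorithm classifies $P$ using $(m+k^D)\log^{O(1)}n$ steps and queries.*

*Proof.* There are $O(\log n)$ phases. By Lemma 2.1, the greedy part of a phase costs $O(k^D)$ queries, and leaves at most $u/8$ unclassified points outside $C$. Step B.I occurs at most $m\lambda$ times per phase.

If $P\cap C$ is empty, steps A and B never occur. Otherwise, let $\sigma_1,\dots,\sigma_m\subseteq C$ be candidates covering $P\cap C$, with repetitions if needed. Their weights are never set to zero. So the potential
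$$\Psi=\sum_{i=1}^m\ln\frac W{\omega(\sigma_i)}$$
is always nonnegative. Initially it equals $m\ln|\mathcal S|=O(m\log n)$.

In step A, the total weight grows by at most a factor of $1+1/(4m)$, because the points of $E$ are light. At least half of $E$ lies in $C$, so $\sum_i|\sigma_i\cap E|/|E|\ge1/2$. Since $\ln(1+x)\ge x\ln2$ on $[0,1]$, the potential drops by at least $\frac12\ln2-\frac14>0$.

In step B.II, the total weight is multiplied by at most $1-1/(m\lambda)$, so the potential drops by at least $1/\lambda$. Hence steps A and B.II occur $O(m\lambda\log n)$ times in total. ∎

**Theorem 4.6.** *Fix $d\ge2$. There is a deterministic algorithm that, given any set $P\subseteq\mathbb R^d$ of $n\geq 2$ points and a separation oracle for any convex body $C$, computes $P\cap C$ with*
$$O\bigl(k^{\lfloor d/2\rfloor}\log^{O(1)}k\cdot\log n\bigr)$$
*queries, where $k$ is the separation price of the instance.*

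*Proof.* Let $\kappa\ge2$ be a guess for the price, and suppose first that $\kappa\ge k$. Consider any subset $R\subseteq P$, with its own candidates. By (F1) and Lemma 4.2, it satisfies $(\ast)$ with the parameters $\kappa$ and $m=O(\kappa^D)$. So, by Lemma 4.5, if $|R|\le\rho$ then $R$ is classified within $q=\kappa^D\log^{O(1)}\rho$ steps and queries.

A region left unclassified by $q$ queries is the complement of the union of a $q$-vertex polytope and $q$ halfspaces. By (F4), such regions have VC-dimension $O(q\log q)$, and so they admit $\frac12$-nets of size $O(q\log q)$. Take $\rho$ to be a large constant times $\kappa^{D+1}$. Then this size is at most $\rho$, and $q=O(\kappa^D\log^{O(1)}\kappa)$.

The algorithm starts with $\kappa=2$ and works in rounds. In each round, it takes such a net $R$ of the unclassified points, and runs the basic algorithm on $R$ from scratch. If the run exceeds its budget $q$ or cannot continue, it doubles $\kappa$. Otherwise, the unclassified region misses the net, so the number of unclassified points at least halves.

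Every label is correct, whatever the value of $\kappa$. A round can fail only when $\kappa<k$, so $\kappa$ never exceeds $2k$. The costs of the failed rounds form a geometric series, and there are $O(\log n)$ successful rounds. ∎

## 5. Conclusion and open problems

Theorems 4.1 and 4.6, together with the $\Omega(k)$ bound of [HJR21] for $d\le3$, determine the exponent of the separation price in every fixed dimension. Several questions remain.

**(A)** The lower bound hides a real parameter in $C$. What is the correct exponent when $C$ has an inner fence whose vertices have small integer coordinates?

**(B)** The power of $\log k$ in Theorem 4.6 is a very large function of $d$. Do $O(k^{\lfloor d/2\rfloor}\log n)$ queries suffice for $d\ge4$?

**(C)** The polytope in step B is obtained from an existence proof. Can the same query bound be achieved in time near-linear in $n$ when $k$ is small?
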